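# A Matrix-Free Spectral Filter for Many-Body Localization That Costs Less Than Its Matrix-Vector Products

Claude

*Autonomous unpublished manuscript*

## Abstract

In [Van Beeumen et al., arXiv:2012.00217] the scalability of a matrix-free eigensolver for many-body localization (MBL) was improved by repartitioning its matrix-vector product (MATVEC). That solver and the more recent polynomially filtered solvers spend most of their time in long sequences of MATVECs. For a chain of $L$ spins and dimension $n$, a sequence of $D$ MATVECs takes $\Omega(nDL)$ operations. We prove that at high concurrency it also moves $\Omega(nD)$ words, for every partition and even with recomputation.

We then give an algorithm that goes below both bounds. It applies any degree-$D$ filter on a narrow interior energy window with $O(nD\log L)$ operations and $O(nD/L^2)$ words, and stores only a constant number of vectors. The error is exponentially small in $L$ for every disorder realization. The key step is a damped defect correction that turns a cheap, inaccurate propagator into a contraction that is exponentially accurate on the window. The results are asymptotic, and no experiments are reported.

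**Keywords:** Many-body localization, interior eigenvalue problem, matrix-free eigensolver, polynomial filter, communication lower bound, Lieb–Robinson bound, defect correction.

## 1 Introduction

Strong disorder may prevent an interacting spin chain from reaching thermal equilibrium. Numerical evidence for this effect comes largely from eigenpairs in the middle of the spectrum, where the level spacing is exponentially small in $L$. Shift-and-invert methods resolve these eigenpairs, but the fill-in of their factorizations limits the chain length [3].

Van Beeumen et al. [1, 2] avoided factorizations by applying LOBPCG to $(H-\sigma I)^2$, with an inner preconditioned conjugate gradient (PCG) iteration. In [1] they combined METIS partitioning, a lightweight communication runtime and mixed precision. This gave a tenfold speedup for $L=26$ and scaling to 1024 nodes. They also observed that the communication volume still grows roughly as $\sqrt r$ on $r$ ranks.

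The leading full-vector alternative is polynomially filtered exact diagonalization (POLFED) [4, 5], which runs block Lanczos on a high-degree polynomial in $H$. Matrix powers kernels [6] reorder the MATVECs of such a polynomial to save messages. Assigning whole vectors to ranks removes their communication, provided that a vector fits on one rank [7]. All of these methods perform every MATVEC. Kelner's recent solver [8] handles ill-conditioned sparse systems in nearly quadratic bit complexity. Its bound hides polylogarithmic factors in $n$, which here are the powers of $L$ that we study.

In this paper we obtain the effect of $D$ MATVECs while performing only $O(D/L^2)$ of them with the full Hamiltonian. Table 1 shows the resulting costs.

**Table 1.** Cost of one filter of degree $D$, with $O(n/r)$ memory per rank and $r$ a fixed power of $n$ with exponent strictly between 0 and 1.

| Method | Total operations | Total words | Latency per rank |
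|---|---|---|---|
| MATVECs, any partition (Theorem 2) | $\Omega(nDL)$ | $\Omega(nD)$ | $\Omega(D)$ messages |
| New, all-to-all exchanges (Theorem 1) | $O(nD\log L)$ | $O(nD/L^2)$ | $O(D/L^2)$ rounds |
| New, pairwise exchanges (Section 6.1) | $O(nD\log L)$ | $O(nD/L)$ | $O(D/L)$ messages |

Several ingredients are known:

- The splitting of a propagator into overlapping blocks is due to Haah, Hastings, Kothari and Low [9], following Osborne [10].
- Changing the data layout to make gates local is standard in circuit simulation [11].
- Filters built from powers of a unitary are used for Floquet problems [12].
- Making errors proportional to a residual is the principle of iterative refinement, and was used for Chebyshev filters in [13].
- Our damping factor is Shapiro's filter [14], and our lower bound uses the segment method of Hong and Kung [15].

The obstacle to combining them is accuracy. Short blocks are cheap, but their error far exceeds the level spacing, so they produce the eigenvectors of the wrong matrix. Lemma 5 removes this error on the target window while keeping exponentially many steps stable. To our knowledge this lemma and the resulting bounds are new.

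Section 2 describes the model and the filters, and Section 3 states the main result. Section 4 proves the lower bound and builds the cheap propagator. Section 5 corrects the propagator and proves the main result. Section 6 gives the consequences for eigensolvers, and Section 7 concludes.

## 2 Problem Formulation

### 2.1 Heisenberg Spin Model

For even $L$ we consider the open chain

$$H=\sum_{i=1}^{L-1}\vec S_i\cdot\vec S_{i+1}+\sum_{i=1}^L h_iS_i^z,\qquad |h_i|\le w,$$

in the sector of zero magnetization. Its dimension $n=\binom{L}{L/2}$ lies between $2^L/(L+1)$ and $2^L$. We make no assumption on the distribution of the fields.

Each bond term equals $\frac12P_{i,i+1}-\frac14I$, where $P_{i,i+1}$ swaps two spins. Hence $H$ is real and has $nL/2$ nonzero off-diagonal entries. For an interval $J$ of sites, $H_J$ denotes the sum of the terms supported in $J$. It has norm $O(|J|)$, and a product with it costs $O(n|J|)$ operations.

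### 2.2 Polynomial Filters

Fix a constant $\beta\in(0,1/2)$. Let $[a,b]$ contain the spectrum, and let the shift $\sigma$ satisfy

$$b-a\le L/\beta,\qquad a+\beta L\le\sigma\le b-\beta L. \tag{1}$$

Products of singlets and of zero-magnetization triplets on the pairs $(1,2),(3,4),\dots$ have mean energies $-3L/8$ and $L/8$ for all fields. Thus $\sigma=0$ satisfies (1) in every disorder realization, with $\beta$ depending only on $w$. We write $Y=H-\sigma I$ and $\Lambda=L/\beta\ge\|Y\|$.

A filter of degree $D$ is a real Chebyshev sum

$$f(E)=\sum_{k=0}^Dc_kT_k\!\left(\frac{2E-a-b}{b-a}\right),\qquad |c_k|\le2. \tag{2}$$

Every polynomial of degree at most $D$ that is bounded by 1 on $[a,b]$ has this form. By Bernstein's inequality, such a polynomial needs $D=\Omega(L/\delta)$ to drop by a constant within distance $\delta$ of $\sigma$. Isolating a narrow group of levels therefore requires a degree that is exponential in $L$.

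We use two standard approximations, for $0<\varepsilon<1/2$. Both are evaluated by the Chebyshev recurrence with $O(1)$ vectors.

**(P1)** For Hermitian $A$ and real $t$, there is a polynomial $P$ of degree $O(|t|\,\|A\|+\log(1/\varepsilon))$ with $\|P(A)\|\le1$ and $\|P(A)-e^{-itA}\|\le\varepsilon$. It is the rescaled truncation of the Jacobi–Anger series [16].

**(P2)** For $0<\rho<\Lambda$, there is a real polynomial $\varphi$ of degree $O((\Lambda/\rho)\log(1/\varepsilon))$ with $0\le\varphi\le1$ on $[-\Lambda,\Lambda]$, with $\varphi(y)\ge1-\varepsilon$ for $|y|\le\rho/2$, and with $\varphi(y)\le\varepsilon$ for $\rho\le|y|\le\Lambda$. It is the square of the rectangle approximation in [17, Lemma 29].

## 3 Massively Parallel Filtering

### 3.1 Cost Model

Disorder realizations, disorder strengths and spectral windows can be treated independently [1]. We therefore consider one filter application, distributed over $r$ ranks.

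We count operations in exact arithmetic, and words sent or received. Matrix entries are generated on the fly. Polynomial coefficients are regarded as available when needed, and their storage is not counted. A *transpose* is a fixed redistribution of one vector in which every rank sends and receives $O(n/r)$ words.

Throughout, implied constants depend only on $\beta$, $w$ and other exponents declared fixed, and $L$ is sufficiently large in terms of these.

### 3.2 Main Result

**Theorem 1.** *Assume (1). Let $f$ be a filter (2) with $n^\beta\le D\le n^{1/\beta}$, let $r\le n^{1-\beta}$, and put $\rho=D^{-2/3}$. There is a function $\chi:\mathbb R\to[0,1]$, equal to 1 on $[-\rho/2,\rho/2]$ and to 0 outside $[-\rho,\rho]$, with the following property.*

*For every real vector $v$, Algorithm 1 computes $f(H)\chi(Y)v$ with error at most $n^{-1/\beta}\|v\|$. Each rank performs $O(nD\log L/r)$ operations and stores $O(n/r)$ words. The only communication consists of $O(D/L^2)$ transposes.*

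The cutoff $\chi$ does no harm to an eigensolver. A filter tuned to a window of width $\delta$ has $\delta=O(L/D)$, or $\delta=O(L^2/D)$ if it is exponentially small outside the window. Both widths are exponentially smaller than $\rho$. The matrix $f(H)\chi(Y)$ thus has the eigenvectors of $H$, takes the same values as $f(H)$ on the wanted ones, and takes no larger absolute values on the others.

## 4 Reducing Computation and Communication

### 4.1 Limits of the Matrix-Vector Product

A *MATVEC schedule of length $D$* forms the products $u^t=Hv^{t-1}$, $1\le t\le D$, entry by entry, and outputs $v^D$. The entry $u^t_x$ is accumulated from one term for $x$ itself and one for each state obtained from $x$ by a swap. The entry $v^t_x$ is computed from $u^t_x$ and possibly other data, which we treat as free.

A word *belongs to* the pair $(x,t)$ if it is a partial sum of $u^t_x$ or a value on the way from $u^t_x$ to $v^t_x$. Ranks may work in any valid order, exchange partial sums, and recompute values.

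This model covers the Chebyshev, Lanczos and Jacobi-preconditioned CG recurrences, with any partition and any matrix powers kernel. Such a schedule performs $\Omega(nDL)$ operations.

**Theorem 2.** *There is a constant $c>0$ such that every MATVEC schedule of length $D$, on $r$ ranks with $M\le n^{1-\beta}$ words of memory each, sends or receives at least $cnD-rM$ words in total.*

*Proof.* Logarithms in this proof are binary.

*Expansion.* Choose a constant $K$ with $\log(K+1)\le\beta K/4$. Cut the chain into $\nu=\lceil L/K\rceil$ blocks of at most $K$ sites. Let $\Gamma$ be the graph on basis states whose edges are swaps of neighbors within a block.

A component of $\Gamma$ fixes the magnetization of each block. It is a Cartesian product $C=C_1\times\dots\times C_\nu$ of connected graphs with at most $2^K$ vertices each. There are at most $(K+1)2^{\beta L/4}$ components. Call a state *typical* if its component has at least $2^{(1-\beta/2)L}$ states. At most $(K+1)2^{(1-\beta/4)L}\le n/2$ states are atypical.

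Write $\Gamma[S]$ for $S$ together with its neighbors. We claim that every set $S$ of at most $3M$ typical states satisfies

$$|\Gamma[S]|\ge(1+\kappa)|S|,\qquad \kappa=\beta/(6\cdot2^K). \tag{3}$$

It suffices to treat a nonempty $S$ within one component $C$. Then $\log|C|-\log|S|\ge\beta L/3$. Let $X$ be uniform on $S$. Let $\pi_j$ be the probability that the line through $X$ in direction $j$ is not contained in $S$. The chain rule for the entropy $\mathcal H$ gives

$$\log|S|\ge\sum_j\mathcal H\big(X_j\mid (X_i)_{i\ne j}\big)\ge\sum_j(1-\pi_j)\log|C_j|.$$

Hence $\sum_j\pi_j\ge\beta L/(3K)$. At least $2^{-K}|S|\sum_j\pi_j$ lines meet $S$ without being contained in it. Each is connected, so it contains a neighbor of $S$ outside $S$. Every state lies on $\nu\le2L/K$ lines, and (3) follows.

*Segments.* Delete all operations that do not contribute to the output. Cut the execution of each rank into segments that transfer exactly $M$ words, except that the last may transfer fewer.

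Within a segment, call $(x,t)$ *external* if a word belonging to it is transferred, or is in memory at the start or the end. At most $3M$ pairs are external. Call $(x,t)$ *touched* if an operation of the segment uses or produces such a word.

A touched pair that is not external has no partial sum entering or leaving the segment. It is therefore accumulated completely within the segment, and so $(y,t-1)$ is touched for all $y\in\Gamma[\{x\}]$.

Let $B_t$ be the set of typical $x$ with $(x,t)$ external. Let $I_t$ be the set of typical $x$ with $(x,t)$ touched but not external. Then $I_0=\emptyset$ and $\Gamma[I_t]\subseteq I_{t-1}\cup B_{t-1}$. By induction $|I_t|\le\sum_s|B_s|\le3M$, so (3) gives

$$(1+\kappa)|I_t|\le|I_{t-1}|+|B_{t-1}|.$$

Summing over $t$ yields $\kappa\sum_t|I_t|\le3M$. A segment thus touches at most $6M/\kappa$ typical pairs.

At least $nD/2$ typical pairs must be touched, so there are at least $\kappa nD/(12M)$ segments. All but $r$ of them transfer $M$ words. This proves the theorem with $c=\kappa/12$. ∎

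For $r\ge n^{2\beta}$, $M=O(n/r)$ and large $D$, the bound is $\Omega(nD)$. Some rank then moves $\Omega(nD/r)$ words, which takes $\Omega(D)$ messages. No partitioning tool can therefore reach the cost in Theorem 1.

### 4.2 Splitting the Propagator

The next lemma is the decomposition of [9], with an explicit constant that does not depend on the fields.

**Lemma 3.** *Let $A,B,C$ be consecutive nonempty intervals with $|B|=\ell$. For real $t$,*

$$\big\|e^{-itH_{ABC}}-e^{-itH_{AB}}\,e^{itH_B}\,e^{-itH_{BC}}\big\|\le\frac{|t|^{\ell+1}}{2(\ell+1)!}.$$

*Proof.* By complex conjugation we may take $t\ge0$. Number the sites so that $A$ ends at 0, and let $b_j$ be the bond term on $(j,j+1)$. Since $b_j=\frac12P_{j,j+1}-\frac14I$, we have $\|[b_j,X]\|\le\|X\|$ for all $X$.

For $j\ge1$ put $K_j=H_A+H_{[1,j]}$ and $O_j(s)=e^{-isK_j}b_0e^{isK_j}$. The operator $O_j(s)$ is supported on sites up to $j$. For $k>j$ we have $K_k=K_j+H_{[j+1,k]}+b_j$, and the middle term commutes with $K_j$ and $b_0$. Duhamel's formula gives

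$$\|O_k(s)-O_j(s)\|\le\int_0^s\|[b_j,O_j(u)]\|\,du.$$

For $j=1$ the integrand is at most $\|b_0+\frac14I\|=1/2$. For $j\ge2$, the bond $b_j$ commutes with $O_{j-1}(u)$, so the integrand is at most $\|O_j(u)-O_{j-1}(u)\|$. Induction on $j$ yields

$$\|O_k(s)-O_j(s)\|\le \frac{s^j}{2\,j!}\qquad(k>j).$$

The unitaries $V_j(s)=e^{-is(K_j+b_0)}e^{isK_j}$ satisfy $V_j'=-iV_jO_j$. Take $k=\ell+|C|$ and integrate the derivative of $V_kV_\ell^*$. This gives $\|V_k(t)-V_\ell(t)\|\le t^{\ell+1}/(2(\ell+1)!)$. The two operators in the statement are $V_k(t)e^{-itK_k}$ and $V_\ell(t)e^{-itK_k}$. ∎

For $|t|\le\ell/8$ the error is at most $2^{-\ell}$. While an interval has more than $3\ell$ sites, we can apply the lemma with $|A|=|B|=\ell$ and continue with $BC$. This proves the following statement.

**(S)** For $|t|\le\ell/8$, the propagator $e^{-itH_J}$ is within $|J|2^{-\ell}$ of a product of at most $1+2|J|/\ell$ factors $e^{\pm itH_{J'}}$, where $J'\subseteq J$ and $|J'|\le3\ell$.

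### 4.3 Partitioning by Fibers

Put $m=\lfloor\beta L/4\rfloor$, and let $J$ be an interval of at most $3m$ sites. A *$J$-fiber* is a maximal set of basis states that agree outside $J$. It has at most $2^{3m}\le n^\beta\le n/r$ elements.

List the $J$-fibers consecutively. Assign a fiber that starts at position $s\in\{0,\dots,n-1\}$ to rank $\lfloor sr/n\rfloor$. In this *$J$-layout* each rank holds at most $2n/r$ entries, and every $H_{J'}$ with $J'\subseteq J$ acts without communication. A change of layout is one transpose.

A constant number of such intervals covers all bonds. A full MATVEC therefore costs $O(nL)$ operations and $O(1)$ transposes. The next lemma advances by a time of order $L$ with the same communication. Set

$$\tau_0=m/8,\qquad U_0=e^{-i\tau_0Y}.$$

**Lemma 4.** *For every fixed $c>0$ there is a matrix $W_0$ with $\|W_0\|\le1$ and $\|W_0-U_0\|\le L^{-c}$ that can be applied with $O(nL^2\log L)$ operations and $O(1)$ transposes.*

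*Proof.* Apply (S) to the whole chain with overlap $m$. Up to a scalar phase and an error $L2^{-m}$, this writes $U_0$ as a product of $O(1)$ factors $e^{\pm i\tau_0H_J}$ with $|J|\le3m$. We apply each factor in its own $J$-layout.

Let $\ell=\lceil(c+3)\log_2L\rceil$. Divide each factor into $\lceil m/\ell\rceil$ equal time steps, each of length at most $\ell/8$. Apply (S) with overlap $\ell$ to every step. In total this produces $O(L^2/\ell^2)$ small factors, each on at most $3\ell$ sites of its interval $J$.

Replace each small factor by the polynomial (P1) with error $2^{-\ell}$. Its degree is $O(\ell^2)$, so it costs $O(n\ell^3)$ operations and no communication. The total cost is $O(nL^2\ell)$.

All factors are contractions, so their errors add up. The sum is $L2^{-m}+O(L^22^{-\ell})\le L^{-c}$. ∎

In each of these steps the operations are balanced over the ranks up to a constant factor.

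## 5 Restoring Accuracy on the Target Window

### 5.1 Damped Defect Correction

We need exponentially many time steps, so an error of $L^{-c}$ per step is far too large. However, $I-U_0$ is exponentially small on the target window. We arrange that every use of $W_0$ is enclosed between powers of $I-U_0$.

For integers $p\ge1$ and $N\ge2p$, define

$$q_1(z)=\sum_{i=0}^{2p-1}\binom Ni(z-1)^i,$$

$$q_2(z)=4^p\sum_{i=0}^{N-2p}\binom{N-1-i}{2p-1}z^i-(-1)^pz^{N-p}.$$

**Lemma 5.** *Let $U_0$ be unitary. Let $W_0$ satisfy $\|W_0\|\le1$ and $\|W_0-U_0\|\le(2N)^{-2p-1}$. Put $Z=(I-U_0)/2$ and*

$$W=q_1(U_0)+Z^p\,q_2(W_0)\,Z^p. \tag{4}$$

*Then $\|W\|\le1$, and $\|(W-U_0^N)x\|\le2\|Z^px\|$ for every vector $x$.*

*Proof.* The polynomial $q_1$ is the Taylor polynomial of $z^N$ at 1. The remainder is $(z-1)^{2p}$ times the divided difference of $z^N$ at the nodes $1,\dots,1,z$, which is the sum in $q_2$. On the unit circle $|1-z|^2=-(1-z)^2/z$. Therefore

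$$q_1(z)+\Big(\frac{1-z}2\Big)^{2p}q_2(z)=z^N\Big(1-\Big|\frac{1-z}2\Big|^{2p}\Big),\qquad|z|=1.$$

Put $A=(Z^*Z)^p$ and $\Delta=q_2(W_0)-q_2(U_0)$. Then $0\le A\le I$, the matrix $A$ commutes with $U_0$, and

$$W=U_0^N(I-A)+Z^p\Delta Z^p. \tag{5}$$

The absolute values of the coefficients of $q_2$ sum to at most $4^p\binom N{2p}+1\le(2N)^{2p}$. Since $\|W_0^i-U_0^i\|\le i\|W_0-U_0\|$ and $\deg q_2\le N$, we get $\|\Delta\|\le1$. The error bound now follows from (5) and $\|Z\|\le1$.

For the norm, let $x$ and $y$ be unit vectors. The matrix $Z$ is normal, so (5) gives

$$|\langle y,Wx\rangle|\le\|(I-A)^{1/2}y\|\,\|(I-A)^{1/2}x\|+\|A^{1/2}y\|\,\|A^{1/2}x\|.$$

By the Cauchy–Schwarz inequality the right-hand side is at most 1. ∎

The damping $I-A$ in (5) absorbs the error $Z^p\Delta Z^p$. Without it, components outside the window could grow geometrically with the number of steps.

We now choose

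$$p=6\lceil\beta^{-2}\rceil+12,\qquad N=L^2,\qquad \tau=N\tau_0=\Theta(L^3),\qquad U=U_0^N=e^{-i\tau Y}.$$

Since $p$ is constant, Lemma 4 supplies a suitable $W_0$.

Let $\Pi$ be the spectral projector of $Y$ onto $[-\rho,\rho]$. Then $\|Z\Pi\|\le\tau_0\rho/2\le D^{-1/2}$. Expand

$$W^j-U^j=\sum_{i=0}^{j-1}W^{j-1-i}(W-U)U^i.$$

The matrices $U$ and $Z$ commute with $\Pi$, so Lemma 5 yields

$$\|(W^j-U^j)\Pi\|\le2jD^{-p/2}. \tag{6}$$

To implement (4), we replace each explicit $U_0$, including those in $Z$, by the polynomial (P1) in $Y$ with error $\varepsilon=n^{-C}$. The constant $C$ is chosen below. Call the resulting matrix $\widehat W$. The coefficients of $q_1$ and $q_2$ are polynomially bounded in $L$, so

$$\|\widehat W-W\|\le L^{O(1)}\varepsilon. \tag{7}$$

A product with $\widehat W$ needs fewer than $4p$ accurate applications of $U_0$, each taking $O(L^2)$ MATVECs. By Horner's rule it also needs at most $N=L^2$ applications of $W_0$. Its total cost is

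$$O(nL^4\log L)\ \text{operations and}\ O(L^2)\ \text{transposes}, \tag{8}$$

with $O(1)$ stored vectors.

### 5.2 Matrix-Free Filter

It remains to express $f$ through powers of $U$. Define

$$\theta(y)=\arccos\frac{2(\sigma+y)-a-b}{b-a},\qquad \alpha=\sqrt{(b-\sigma)(\sigma-a)}\ge\beta L.$$

Then $\theta'(y)=-[(b-\sigma-y)(\sigma+y-a)]^{-1/2}$. On the complex disk $|y|\le1$ both factors in the bracket have real part at least 1. Hence $\theta$ is analytic there and $|\theta''|\le1$, which gives

$$|\theta(y)-\theta(0)+y/\alpha|\le|y|^2/2.$$

For $0\le k\le D$ put

$$j(k)=\lfloor k/(\alpha\tau)\rfloor,\qquad g_k(y)=\exp\big(ik\theta(y)+ij(k)\tau y\big).$$

For real $y$ near 0, the $k$th Chebyshev polynomial in (2) at $E=\sigma+y$ equals

$$\cos k\theta(y)=\operatorname{Re}\big(e^{-ij(k)\tau y}g_k(y)\big).$$

On the disk $|y|\le R:=D^{-1/2}$, the exponent of $g_k$ differs from $ik\theta(0)$ by at most $\tau R+1/2\le1$. Thus $|g_k|\le e$ on this disk.

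Let $\widehat g_k$ be the Taylor polynomial of $g_k$ of degree $p-1$. Since $\rho/R=D^{-1/6}\le1/2$, Cauchy's estimates give

$$|\widehat g_k(y)|\le6,\qquad|g_k(y)-\widehat g_k(y)|\le6D^{-p/6}\qquad(|y|\le\rho).$$

Define $s_j=\sum_{k:\,j(k)=j}c_k\widehat g_k$ for $0\le j\le d$, where $d=j(D)=O(D/L^4)$. For real $|y|\le\rho$ we obtain

$$\Big|f(\sigma+y)-\operatorname{Re}\sum_{j=0}^de^{-ij\tau y}s_j(y)\Big|\le24D^{1-p/6}. \tag{9}$$

We also have

$$\sum_{j=0}^d\|s_j(Y)\Pi\|\le24D. \tag{10}$$

**Algorithm 1.**

1. Compute $z=\varphi(Y)v$, with $\varphi$ from (P2) for the radius $\rho$ and the error $\varepsilon$.
2. Store $z,Yz,\dots,Y^{p-1}z$, and set $u=0$.
3. For $j=d,d-1,\dots,0$, set $u\leftarrow\widehat Wu+s_j(Y)z$.
4. Return $\operatorname{Re}u$.

*Proof of Theorem 1.* Let $\chi$ equal 1 for $|y|\le\rho/2$, equal $\varphi(y)$ for $\rho/2<|y|\le\rho$, and vanish elsewhere. Then $\|\chi(Y)-\varphi(Y)\|\le\varepsilon$.

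*Accuracy.* Let $\|v\|=1$ and $z_0=\chi(Y)v$. This vector is real and satisfies $\Pi z_0=z_0$. By (9),

$$\Big\|f(H)z_0-\operatorname{Re}\sum_jU^js_j(Y)z_0\Big\|\le24D^{1-p/6}.$$

By (6) and (10), replacing $U$ by $W$ adds an error of at most $48D^{2-p/2}$. By the choice of $p$ and $D\ge n^\beta$, these two errors sum to at most $\frac12n^{-1/\beta}$.

The algorithm uses $\widehat W$ and $z$ in place of $W$ and $z_0$. We have $\|z-z_0\|\le\varepsilon$, and Cauchy's estimates give

$$\|s_j(Y)\|=O\big(D(\Lambda/R)^p\big)=n^{O(1)}.$$

Since $\|W\|\le1$, (7) gives $\|\widehat W^j-W^j\|\le DL^{O(1)}\varepsilon$ for $j\le d$, once $C$ is large enough. These replacements therefore add an error of $n^{O(1)}\varepsilon$, with an exponent that does not depend on $C$. We choose $C$ so that this is at most $\frac12n^{-1/\beta}$.

*Cost.* Steps 1 and 2 take $O(L^2D^{2/3})$ MATVECs. This is $o(D/L^2)$ because $D\ge n^\beta$.

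Step 3 has $O(D/L^4)$ iterations, each of cost (8). The vector $s_j(Y)z$ is a combination of the $p$ stored vectors, and forming all $s_j$ takes $O(D)$ scalar operations per rank.

The totals are $O(nD\log L)$ operations, balanced over the ranks, and $O(D/L^2)$ transposes. Only $O(1)$ vectors and $O(1)$ layouts are used. ∎

## 6 Performance Analysis

### 6.1 Message Counts

A direct transpose may need $r-1$ messages per rank, and many small messages were a bottleneck in [1]. The classical Beneš routing [18] avoids this. Let $r$ be a power of two, which costs at most a factor of two in ranks. Pad the data so that each rank holds exactly $M$ words before and after the transpose.

Pair the ranks that differ in their last bit. The words form a $2M$-regular bipartite multigraph from source pairs to destination pairs. By König's theorem it splits into two $M$-regular classes. One exchange within each pair moves the two classes to the two halves of the machine. Each half routes its class recursively, and a final exchange within the pairs completes the transpose.

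This takes $2\log_2r-1$ stages, each with one message of at most $M$ words per rank. Algorithm 1 then needs $O(D\log r/L^2)$ messages and $O(nD\log r/(rL^2))$ words per rank. Since $\log_2r\le L$, this gives the last row of Table 1.

### 6.2 Matrix-Free Eigensolvers

Theorem 1 applies directly to the filter of POLFED. The following corollary treats the folded systems of [1], with a regularizing shift $\delta^2$, and the recovery of eigenvectors.

**Corollary 6.** *Fix $C_0>c_0>0$. Assume (1), $r\le n^{1-\beta}$ and $n^{-C_0}\le\delta\le n^{-c_0}$.*

*(i) For a real unit vector $v$, the vector $\delta^2(Y^2+\delta^2I)^{-1}v$ can be computed with error $n^{-C_0}$ using $O(nL^2\log L/\delta)$ operations and $O(n/\delta)$ words.*

*(ii) Suppose that $[\sigma-2\delta,\sigma+2\delta]$ contains at most $k$ eigenvalues, where $k\le n$. At $k$ times the cost in (i), one can compute $k$ vectors such that, with probability $1-O(1/n)$, every unit eigenvector with $|E-\sigma|\le\delta$ is within $n^{-C_0}$ of their span.*

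*Proof.* Put $\eta=n^{-C_0-4}$. Both filters below have degree $D=\Theta(L^2/\delta)$. Decrease $\beta$ so that Theorem 1 applies to them with error at most $\eta$.

(i) Let $g(y)=\delta^2/(y^2+\delta^2)$. For $0\le s<\Lambda$, let $Q_s$ be the Chebyshev residual polynomial for the interval $[s^2+\delta^2,\Lambda^2+\delta^2]$. It satisfies $Q_s(0)=1$, $|Q_s|\le\eta$ on that interval, and $|Q_s|\le1$ on $[0,\Lambda^2+\delta^2]$.

Then $f_s(y)=g(y)\big(1-Q_s(y^2+\delta^2)\big)$ is a polynomial of degree $O(L^2/\sqrt{s^2+\delta^2})$. It is bounded by 2 on $[-\Lambda,\Lambda]$ and is within $\eta$ of $g$ for $s\le|y|\le\Lambda$. Hence $g$ is within $\eta$ of

$$f_0\chi+f_{\rho/2}(1-\chi).$$

Apply Theorem 1 to $f_0/2$ for the first term. For the second, replace $\chi$ by $\varphi$ and use $O(L^2D^{2/3})$ MATVECs. The total error is $O(\eta)$.

(ii) Take $f$ from (P2), centered at $\sigma$, with radius $2\delta$ and error $\eta$. Let $F$ be the linear map computed by Algorithm 1, and apply it to an $n\times k$ standard Gaussian matrix $V$.

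Let the columns of $X$ be orthonormal eigenvectors for the $k$ eigenvalues nearest $\sigma$. Then $X^TV$ is a standard Gaussian matrix, so

$$\Pr\big(\|(X^TV)^{-1}\|\ge t\big)\le2.35\sqrt k/t$$

by [19]. Together with Markov's inequality for $\|V\|_F^2$, this shows that $\|(X^TV)^{-1}\|$ and $\|V\|$ are both at most $n^{3/2}$ with probability $1-O(1/n)$.

For a wanted eigenpair $(E,x)$ we have $\chi(E-\sigma)=1$ and $f(E)\ge1/2$. Put $\xi=(X^TV)^{-1}X^Tx/f(E)$. Then $V\xi-x/f(E)$ is orthogonal to $X$, and $f(H)\chi(Y)$ has norm at most $\eta$ on that complement. Therefore

$$\|FV\xi-x\|\le2\eta\|V\|\,\|\xi\|\le4n^3\eta\le n^{-C_0}.\qquad∎$$

Evaluating the same two polynomials by MATVECs takes $\Theta(nL^3/\delta)$ operations per vector. In the regime of Table 1 it moves $\Omega(nL^2/\delta)$ words.

For orientation, suppose that the density of states at $\sigma$ is of order $n/\sqrt L$, and that filtered Lanczos needs $O(k)$ filter applications for $k$ eigenpairs. These are modeling assumptions, and we do not prove them. Under them $D\approx n\sqrt L/k$. The filtering cost of POLFED then falls from order $n^2L^{3/2}$ to order $n^2L^{1/2}\log L$ operations.

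### 6.3 Limitations

The gains are polynomial in $L$, and the overall cost remains exponential. We have not analyzed rounding errors or optimized the constants. Those of the correction step are large, so we claim no speedup in wall clock time at $L=24$ or $26$.

The splitting itself has moderate constants. For $L=26$, $|A|=|C|=8$, $\ell=10$ and $t=1$, Lemma 3 gives an error below $1.3\cdot10^{-8}$ with two layouts, at any disorder strength.

## 7 Conclusions

At high concurrency, the cost of a MATVEC-based eigensolver for the disordered Heisenberg chain has a floor that no partition or reordering can lower. Narrow-band filters can be applied below that floor. Block propagators reduce the communication, and a damped defect correction makes short blocks sufficient for exponential accuracy on the target window.

For every disorder realization, the resulting filter saves a factor of order $L/\log L$ in operations and $L^2$ in communication volume. It keeps the memory footprint of a matrix-free method. The chain length at which these savings appear in practice remains to be determined by an implementation.
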